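\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\osdu}{\varOmega_*^{DU}}
\newcommand{\odus}{\varOmega^*_{DU}}
\newcommand{\ous}{\varOmega^*_{U}}

\begin{document}

\title{Sphere Bundles and the Landweber--Novikov Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchstaber and Ray described the left and right actions of the
Landweber--Novikov algebra $S^*$ on its dual $S_*$ in terms of bounded flag
manifolds and double complex cobordism. We give a short, self-contained proof
of their theorem, and of the accompanying realizations of the coproduct and
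antipode. Their calculus of subvarieties, normal structures and Poincar\'e
duals is replaced by one section of a line bundle over a $2$--sphere bundle.
This evaluates both sides of their formulae, term by term, as the same products
of coefficients of power series.
\end{abstract}

\section{Introduction}\label{intro}

The algebra $S^*$ of Landweber \cite{la} and Novikov \cite{no} consists of the
operations in complex cobordism which correspond to integral combinations of
monomial Chern classes. Its dual $S_*$ may be viewed as a subring $G_*$ of the
double complex cobordism ring $\pi_*(\MU\wedge\MU)$, on which $S^*$ acts through
either smash factor. Buchstaber and Ray \cite{br} represented the monomials of
$G_*$ by products $X_Q$ of bounded flag manifolds, and their main theorem
\cite[Theorem 5.4]{br} expresses both actions as sums of explicit submanifolds
of $X_Q$. These actions enter into the quantum double of $S^*$, for which we
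refer to \cite{br2}.

Our aim is to prove that theorem more simply. The argument of \cite{br}, which
is the only one known to us, constructs Poincar\'e duals for all the relevant
Chern classes. It uses a cell decomposition, four lemmas on transversality and
intersections, a comparison of normal structures along two families of
subvarieties, and the cobordism ring of the bounded flag manifold $B_n$. We need
none of these, because we evaluate the two sides of each formula separately. A
change of Thom class turns either side into ordinary complex cobordism Chern
numbers, weighted by coefficients from $G_*$. Each of these numbers is $0$ or
$1$, as we see by removing one $2$--sphere from the tower $B_n$ at a time. The
method also shows directly that the manifolds with perturbed normal structures
which occur in the theorem lie in $G_*$. In \cite[section 5]{br} this is deduced
from the algebraic structure of $S_*$, and the lack of a direct geometrical
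proof is noted.

The ingredients have a history. The manifolds $B_n$ go back to Bott and Samelson
\cite{bs}. Their bounding $U$--structures are due to Ray \cite{ra}, who used
them to represent the standard basis for the bordism of $\CP^\infty$. Our Lemma
\ref{sphere} is the mechanism behind his construction, and the case $h=0$ of
Proposition \ref{numbers} is his result. The general case could be extracted
from \cite[Theorem 4.8]{br}; our contribution is to prove it in a few lines, and
to observe that it suffices. Comparison of Thom classes is standard
\cite{ad}, \cite{qu}, and ordinary Chern numbers of such towers are computed one
stage at a time in \cite{so}, for example. The sequences which arise are
familiar from parking functions and the volume formula of Pitman and Stanley
\cite{ps}. We assume no result from \cite{br} or \cite{ra}, and quote only the
textbook facts listed in section \ref{double}.

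Section \ref{double} contains the change of Thom class, and section \ref{flags}
defines the manifolds which appear in the theorem. We compute the Chern numbers
in section \ref{normal}, and deduce the theorem in section \ref{appl}.

The following conventions apply throughout. We write $[n]=\{1,\dots,n\}$, and
$Q'$ for the complement of $Q\subseteq[n]$. The symbols $\psi$ and $\omega$
denote eventually zero sequences of nonnegative integers. A finite sequence $h$
of nonnegative integers has \emph{type} $\psi$ if exactly $\psi_i$ of its
entries equal $i$, for each $i\geq1$. Manifolds are closed unless they are disc
bundles, and the empty manifold represents zero.

\section{Double complex cobordism}\label{double}

In this section we recall the background from \cite{ad}, \cite{qu} and
\cite{st}, and reduce the action of the operations to a Kronecker product.

Every complex bundle $\xi$ has a Thom class $t(\xi)$ in complex cobordism, which
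is multiplicative under Whitney sum. The first Chern class of a line bundle is
the restriction of its Thom class to the zero section. The stable class $c_\psi$
is determined on sums of line bundles by
\[
c_\psi(\lambda_1\oplus\dots\oplus\lambda_q)
=\sum_{h\text{ of type }\psi}c_1(\lambda_1)^{h_1}\cdots c_1(\lambda_q)^{h_q}.
\]
The Landweber--Novikov operations $s_\omega$, and their tangential versions
$\bar s_\psi$, are the stable operations defined by
\[
s_\omega t(\xi)=c_\omega(\xi)\,t(\xi)\qquad\text{and}\qquad
\bar s_\psi t(\xi)=c_\psi(-\xi)\,t(\xi).
\]
Either family is an additive basis for $S^*$, and $s_0=\bar s_0=1$.

Double complex cobordism is the theory represented by $\MU\wedge\MU$. The two
factors provide left and right Thom classes, Chern classes and operations, which
we distinguish by subscripts $\ell$ and $r$. We map $\ous(\;)$ into $\odus(\;)$
by the left factor, so \emph{Chern classes with no such subscript are left Chern
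classes}. Since $\odus(\CP^\infty)$ is the ring of power series over $\osdu$ in
the universal first Chern class $x=x_\ell$, we may define elements $g_n$ of
$\varOmega_{2n}^{DU}$ by
\begin{equation}\label{gdef}
x_r=x\,g(x),\qquad\text{where}\quad g(x)=\sum_{n\geq0}g_nx^n\quad\text{and}\quad g_0=1.
\end{equation}
They generate the subring $G_*$. We write $(g)^m_n$ for the coefficient of $x^n$
in $g(x)^m$.

Let $M$ be a $U$--manifold, with stable normal bundle $\nu$ and collapse map
$\kappa$ from a sphere to the Thom space of $\nu$. The Kronecker product of
$\alpha\in\odus(M)$ with the fundamental class is
\[
\langle\alpha,M\rangle=\kappa^*\big(\alpha\,t_\ell(\nu)\big)\in\osdu.
\]
It is $\osdu$--linear, and multiplicative under cartesian products. We shall use
two further standard properties, for classes $\alpha$ in complex cobordism.
\begin{enumerate}
\item[(A)] If $p\colon P\to M$ is a null-bordant singular $U$--manifold, then
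$\langle p^*\alpha,P\rangle=0$.
\item[(B)] Suppose that a section of a line bundle $\gamma$ over a $U$--manifold
$P$ vanishes transversely along $M$. Its derivative identifies the normal bundle
of $M$ in $P$ with $\gamma|_M$, and so induces a $U$--structure on $M$, for
which $\langle c_1(\gamma)\alpha,P\rangle=\langle\alpha|_M,M\rangle$.
\end{enumerate}

A \emph{double $U$--structure} is a splitting $\nu\cong\nu_\ell\oplus\nu_r$ into
stable complex bundles. By the Pontryagin--Thom construction,
$(M;\nu_\ell,\nu_r)$ represents $\kappa^*(t_\ell(\nu_\ell)\,t_r(\nu_r))$ in
$\osdu$. Any complex bundle $\xi$ over a $U$--manifold $M$ defines such a
structure $(M;\nu-\xi,\xi)$, where $\nu-\xi$ stands for $\nu\oplus\xi^\perp$.

\begin{lem}\label{thom}
If $\xi=\lambda_1\oplus\dots\oplus\lambda_q$ is a sum of line bundles and
$u_j=c_1(\lambda_j)$, then
\[
(\bar s_{\psi,\ell}\otimes s_{\omega,r})[M;\nu-\xi,\xi]
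=\sum_{k\text{ of type }\omega}
\Big\langle c_\psi(\xi-\nu)\prod_{j=1}^q u_j^{k_j}g(u_j)^{k_j+1},\,M\Big\rangle.
\]
In particular, $[M;\nu-\xi,\xi]=\langle g(u_1)\cdots g(u_q),M\rangle$.
\end{lem}
\begin{proof}
The two operations commute with $\kappa^*$ and act on different smash factors,
so the left hand side is
\[
\kappa^*\big(c_\psi(\xi-\nu)\,c_{\omega,r}(\xi)\,t_\ell(\nu-\xi)\,t_r(\xi)\big).
\]
By \eqref{gdef}, $c_{\omega,r}(\xi)$ is the sum of the products
$\prod_j(u_jg(u_j))^{k_j}$ over all $k$ of type $\omega$. Moreover
$t_r(\lambda_j)=g(u_j)\,t_\ell(\lambda_j)$; in the universal case this is
\eqref{gdef} again, because the zero section $\CP^\infty\to\MU(1)$ is a homotopy
equivalence. Hence $t_\ell(\nu-\xi)\,t_r(\xi)=\prod_jg(u_j)\cdot t_\ell(\nu)$,
and the formula follows. The last statement is the case $\psi=\omega=0$.
\end{proof}

\section{Bounded flag manifolds}\label{flags}

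In this section we define the manifolds of \cite{br}, and identify those which
occur in the theorem. No normal structures are involved as yet.

Let $z_1,\dots,z_{n+1}$ be the standard basis of $\bC^{n+1}$, and let $Z_i$ be
the span of the first $i$ vectors. A complete flag $(U_i)$ is \emph{bounded} if
$Z_{i-1}\subset U_i$ for all $i$. Writing $L_i$ for the orthogonal complement of
$Z_{i-1}$ in $U_i$, we identify the manifold of bounded flags with the space of
sequences of lines
\[
B_n=\{(L_1,\dots,L_{n+1}):\ L_{n+1}=\bC z_{n+1},\quad
L_i\subset\bC z_i\oplus L_{i+1}\ \text{ for } i\in[n]\}.
\]
We let $\gamma_i$ be the line bundle with fiber $L_i$, and put
$x_i=c_1(\gamma_i)$. Thus $\gamma_{n+1}$ is trivial.

Fix $Q\subseteq[n]$, and let $I(j)=[a(j),b(j)]$, for $1\leq j\leq q$, be its
maximal subintervals in increasing order. For any $R\subseteq[n]$ we set
\[
X_Q=\{L_i=\bC z_i\text{ for all }i\in Q'\}\quad\text{and}\quad
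X_{Q,R}=X_Q\cap\{L_i=L_{i+1}\text{ for all }i\in R'\}.
\]
Since $L_{i+1}$ is orthogonal to $z_i$, the space $X_{Q,R}$ is empty unless
$Q'\subseteq R$. When $Q'\subseteq R$, we discard the lines which are prescribed
or repeated. As $L_{b(j)+1}=\bC z_{b(j)+1}$, the remaining lines indexed by
$I(j)$ form a bounded flag of their own, and so
\begin{equation}\label{product}
X_{Q,R}=B_{|I(1)\cap R|}\times\dots\times B_{|I(q)\cap R|}.
\end{equation}
In particular, $X_Q=X_{Q,[n]}$ is the product of the $B_{|I(j)|}$, and
$\gamma_{a(j)},\dots,\gamma_{b(j)}$ are the bundles
$\gamma_1,\dots,\gamma_{|I(j)|}$ of its $j$th factor.

Let $H(Q)$ consist of the sequences $h=(h_1,\dots,h_n)$ of nonnegative integers
which vanish on $Q'$. We call $h$ \emph{admissible on} $[a,b]$ if
\[
h_l+\dots+h_b\leq b-l+1\qquad\text{for all }a\leq l\leq b,
\]
and \emph{$Q$--admissible} if it is admissible on every $I(j)$. We write
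$d_j(h)=|I(j)|-\sum_{i\in I(j)}h_i$. When $h$ is admissible on $[n]$, we define
\[
h[n]=\{m\in[n]:\ h_l+\dots+h_m<m-l+1\ \text{ for all }1\leq l\leq m\}.
\]
If $h_i$ cars arrive at the $i$th of $n$ parking spaces in a one-way street,
then $h[n]$ is the set of spaces left vacant.

When $h$ is not admissible on $[n]$, we declare $X_{Q,h[n]}$ to be empty. Here
we correct a slip in \cite{br}, where $h[n]$ is set equal to $[n]$ in this case.
Read literally, that would contribute a copy of $X_Q$ in the wrong dimension,
for example when $Q=[2]$ and $h=(0,2)$. The proof given there discards these
terms, as we do.

\begin{lem}\label{parking}
For $h\in H(Q)$, the manifold $X_{Q,h[n]}$ is nonempty if and only if $h$ is
$Q$--admissible. In that case the $j$th factor of \eqref{product} is
$B_{d_j(h)}$.
\end{lem}
\begin{proof}
Put $e_0=0$ and $e_m=\max(0,e_{m-1}+h_m-1)$, which is the number of cars driving
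past space $m$. By induction, $e_m$ is the largest of the sums
$\sum_{i=l}^m(h_i-1)$ for $1\leq l\leq m+1$. So $h$ is admissible on $[n]$
exactly when $e_n=0$, and then $m\in h[n]$ exactly when $e_{m-1}+h_m=0$.

It follows that $X_{Q,h[n]}$ is nonempty if and only if $e_n=0$ and $e_{m-1}=0$
for all $m\in Q'$. Since $e_m\leq e_{m-1}$ for $m\in Q'$, this amounts to
$e_{b(j)}=0$ for all $j$. Whenever $e_{a(j)-1}=0$ the recursion starts afresh at
$a(j)$, and $e_{b(j)}=0$ says that $h$ is admissible on $I(j)$. Induction on $j$
now gives the first statement.

Finally, $e_m-e_{m-1}$ equals $h_m$ for $m\in h[n]$, and $h_m-1$ otherwise.
Summing over $I(j)$ gives $0=|I(j)\cap h[n]|-d_j(h)$.
\end{proof}

\section{Normal structures and Chern numbers}\label{normal}

In this section we carry out the one geometrical step of the proof, and iterate
it to compute the Chern numbers of $B_n$.

Let $\lambda$ be a Hermitian line bundle over a $U$--manifold $M$, and let
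$\bC z$ be a trivial line bundle with unit vector $z$. Write $p\colon P\to M$
for the bundle of lines in $\bC z\oplus\lambda$, and $\gamma$ for the
tautological line bundle over $P$. For each such line $L$, define
\[
w(L)=\text{the orthogonal projection of $z$ onto $L$}.
\]
If $L$ is spanned by the unit vector $\zeta z+v$, with $v$ in $\lambda$, then
$w(L)=|\zeta|^2z+\bar\zeta v$. This is the usual identification of $\CP^1$ with
$S^2$ in each fiber. It maps $P$ diffeomorphically onto the bundle of spheres in
$\bR z\oplus\lambda$ with center $z/2$ and radius $1/2$. So $P$ bounds a
$3$--disc bundle $D$, and the inward normal provides an isomorphism
\begin{equation}\label{tangent}
\bR\oplus\tau(P)\cong\bR z\oplus p^*(\lambda\oplus\tau(M)).
\end{equation}
We give $P$ the resulting $U$--structure, which extends over $D$ by
construction.

\begin{lem}\label{sphere}
For any $\alpha$ in $\ous(M)$, we have
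\[
\langle c_1(\gamma)^m\,p^*\alpha,P\rangle=
\begin{cases}
0&\text{if $m=0$,}\\
\langle c_1(\lambda)^{m-1}\alpha,M\rangle&\text{if $m\geq1$.}
\end{cases}
\]
\end{lem}
\begin{proof}
The map $p$ extends over $D$, so the case $m=0$ follows from (A).

Since $w(L)$ lies in $L$, the embedding $w$ is also a section of $\gamma$. It
vanishes precisely where $L$ is a fiber of $\lambda$, that is, along a copy of
$M$ on which $\gamma=\lambda$. At these points the sphere passes through the
origin, with tangent plane $\lambda$ and inward normal $z$. Hence the derivative
of the section along the fiber is the identity of $\lambda$, and \eqref{tangent}
restricts to the identity of $\bR\oplus\lambda\oplus\tau(M)$. The section
therefore vanishes transversely, and induces the original $U$--structure on $M$.
Now apply (B) to $c_1(\gamma)^{m-1}p^*\alpha$.
\end{proof}

Forgetting $L_1$ exhibits $B_n$ as the bundle $P$ over the copy of $B_{n-1}$
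formed by $(L_2,\dots,L_{n+1})$, with $z=z_1$, $\lambda=\gamma_2$ and
$\gamma=\gamma_1$. Starting from the point $B_0$, we obtain the \emph{basic
$U$--structure} on $B_n$, for which
\begin{equation}\label{nu}
\nu=-(\gamma_2\oplus\dots\oplus\gamma_{n+1}).
\end{equation}
This is the bounding structure of \cite{ra} and \cite{br}. Our choice of the
inward normal fixes the signs so that $B_n$ will represent $g_n$, as it does in
\cite{br}.

\begin{prop}\label{numbers}
Let $f(x)=\sum f_mx^m$ be a power series over $\osdu$, and let
$x^h=x_1^{h_1}\cdots x_n^{h_n}$. Then
\[
\langle x^hf(x_1),B_n\rangle=
\begin{cases}
f_{n-h_1-\dots-h_n}&\text{if $h$ is admissible on $[n]$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
The case $n=0$ is clear, since then $x_1=0$. For $n\geq1$, call $h$ \emph{full}
if it is admissible on $[n]$ and has sum $n$. We claim that
$\langle x^h,B_n\rangle$ is $1$ if $h$ is full, and $0$ otherwise.

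For $n=1$ this is Lemma \ref{sphere} with $M$ a point, so let $n\geq2$. If
$h_1=0$ then the lemma gives $0$; and $h$ is not full, because admissibility
would bound its sum by $n-1$. If $h_1\geq1$ then the lemma gives
\[
\langle x^h,B_n\rangle=\langle x^{h'},B_{n-1}\rangle,\qquad\text{where}\quad
h'=(h_1+h_2-1,h_3,\dots,h_n).
\]
Here $h$ is full if and only if $h'$ is. Indeed, the conditions on their sums
agree, as do the inequalities which involve only $h_3,\dots,h_n$, and the other
inequalities follow from the value of the sum and $h_1\geq1$. This proves the
claim by induction.

The class $x_1$ is nilpotent, so by linearity it remains to treat $f(x)=x^m$.
This case follows from the claim, since $h+(m,0,\dots,0)$ is full exactly when
$h$ is admissible on $[n]$ and $m=n-\sum h_i$.
\end{proof}

For each $m\geq0$, let $B_n^m$ denote the double $U$--manifold
$(B_n;\nu-(m+1)\gamma_1,(m+1)\gamma_1)$. The structure on $B_n^0$ is called
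\emph{basic}, as is any product of such structures.

\begin{cor}\label{twisted}
The manifold $B_n^m$ represents $(g)_n^{m+1}$. In particular $B_n^0$ represents
$g_n$, and the $X_Q$, with their basic structures, represent the monomials
$g_{|I(1)|}\cdots g_{|I(q)|}$ which span $G_*$.
\end{cor}
\begin{proof}
By Lemma \ref{thom} we have $[B_n^m]=\langle g(x_1)^{m+1},B_n\rangle$. Apply
Proposition \ref{numbers} with $h=0$.
\end{proof}

Taking products of the $B_n^m$ recovers \cite[Corollary 5.8]{br}, which was
obtained there as a consequence of the main theorem.

\section{Applications}\label{appl}

In this last section we prove the theorem of Buchstaber and Ray, and then
realize the structure maps of $S_*$.

Let $K(Q)\subseteq H(Q)$ consist of the sequences which vanish away from
$a(1),\dots,a(q)$, and abbreviate $k_{a(j)}$ to $k(j)$. We write $H(Q,\psi)$ and
$K(Q,\omega)$ for the subsets of sequences of type $\psi$ and $\omega$
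respectively. For $k\in K(Q)$, we let $X^k_{Q,R}$ be the manifold $X_{Q,R}$ with
the double $U$--structure
\[
B^{k(1)}_{|I(1)\cap R|}\times\dots\times B^{k(q)}_{|I(q)\cap R|}
\]
on the product \eqref{product}; it is empty whenever $X_{Q,R}$ is. By
\eqref{nu}, this is the structure of \cite[(5.1)]{br}. In the absence of a
superscript, the structure is basic.

\begin{thm}\label{main}
For all $Q\subseteq[n]$ and all $\psi$ and $\omega$, we have
\[
(\bar s_{\psi,\ell}\otimes s_{\omega,r})[X_Q]
=\sum_{h\in H(Q,\psi)}\ \sum_{k\in K(Q,\omega)}[X^k_{Q,(h+k)[n]}]
\]
in $\osdu$. In particular, the left and right actions of $S^*$ on $G_*$ are
given by
\[
\bar s_{\psi,\ell}[X_Q]=\sum_{h\in H(Q,\psi)}[X_{Q,h[n]}]
\qquad\text{and}\qquad
s_{\omega,r}[X_Q]=\sum_{k\in K(Q,\omega)}[X^k_{Q,k[n]}].
\]
\end{thm}
\begin{proof}
The basic structure on $X_Q$ is $(\nu-\xi,\xi)$, where
$\xi=\bigoplus_j\gamma_{a(j)}$. By \eqref{nu}, $\xi-\nu$ is stably
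$\bigoplus_{i\in Q}\gamma_i$, so that $c_\psi(\xi-\nu)$ is the sum of the $x^h$
over $H(Q,\psi)$. Lemma \ref{thom} therefore expresses the left hand side as
\[
\sum_{h\in H(Q,\psi)}\ \sum_{k\in K(Q,\omega)}
\Big\langle x^{h+k}\prod_jg(x_{a(j)})^{k(j)+1},\,X_Q\Big\rangle.
\]
We apply Proposition \ref{numbers} to each factor of $X_Q$. The term indexed by
$(h,k)$ vanishes unless $h+k$ is $Q$--admissible, in which case it equals
\begin{equation}\label{value}
\prod_{j=1}^q(g)^{k(j)+1}_{d_j(h+k)}.
\end{equation}
By Lemma \ref{parking} and Corollary \ref{twisted}, exactly the same is true of
$[X^k_{Q,(h+k)[n]}]$. This proves the first formula, and the other two are the
cases $\omega=0$ and $\psi=0$.
\end{proof}

Every term \eqref{value} visibly lies in $G_*$, so we have also proved that
$G_*$ is closed under both actions.

To describe the structure maps, we recall from \cite[Part II]{ad} that the
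identification of $\osdu$ with $\MU_*(\MU)$ carries $g_n$ to the standard
generator $b_n$, and hence $G_*$ to $S_*$. The coproduct is the ring
homomorphism given by composition of power series,
\begin{equation}\label{delta}
\delta(g_n)=\sum_{m=0}^n(g)^{m+1}_{n-m}\otimes g_m,
\end{equation}
and the antipode $\chi$ is induced by interchanging the factors of
$\MU\wedge\MU$. We write $kQ$ for $Q\cap k[n]$, and $\chi(X_Q)$ for $X_Q$ with
$\nu_\ell$ and $\nu_r$ interchanged. The next result is
\cite[Proposition 5.7]{br}.

\begin{prop}\label{hopf}
The coproduct and antipode of $S_*$ satisfy
\[
\delta[X_Q]=\sum_{k\in K(Q)}[X^k_{Q,k[n]}]\otimes[X_{Q\setminus kQ}]
\qquad\text{and}\qquad
\chi[X_Q]=[\chi(X_Q)],
\]
where only the $Q$--admissible $k$ contribute to the sum.
\end{prop}
\begin{proof}
A sequence $k\in K(Q)$ is $Q$--admissible exactly when $k(j)\leq|I(j)|$ for all
$j$. In that case $Q\setminus kQ$ consists of the first $k(j)$ elements of each
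$I(j)$, so by Lemma \ref{parking} and Corollary \ref{twisted} the corresponding
summand is
\[
\prod_j(g)^{k(j)+1}_{|I(j)|-k(j)}\otimes\prod_jg_{k(j)}.
\]
By \eqref{delta}, these summands add up to $\prod_j\delta(g_{|I(j)|})$, which is
$\delta[X_Q]$. For the antipode, interchanging the smash factors takes
$t_\ell(\nu_\ell)\,t_r(\nu_r)$ to $t_\ell(\nu_r)\,t_r(\nu_\ell)$, and we apply
$\kappa^*$.
\end{proof}

\end{document}
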